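\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Which finite abelian symmetries are realizable\\ in multi-Higgs-doublet models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renormalizability limits the discrete symmetries of the scalar potential of the $N$-Higgs-doublet model (NHDM).
Ivanov, Keus and Vdovin proved that a finite realizable group of phase rotations has order at most $2^{N-1}$,
and conjectured that every abelian group within this bound is realizable.
We show that the conjecture is true for $N\le5$ and false for every $N\ge6$.
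For $N=6$ exactly three groups are missing.
The group $\Z_3^k$ needs exactly $2k+1$ doublets, and the smallest order of a non-realizable abelian group
lies between $5^{N/3}$ and $3^{\lceil N/2\rceil}$.
Nevertheless, the proportion of missing groups tends to zero as $N$ grows.
We also sharpen the order bound for groups of odd order, and we extend it to all finite realizable abelian subgroups
of $PSU(N)$, among which it has exactly two exceptions.
\end{abstract}

\section{Introduction}

Models with several Higgs doublets are usually shaped by a discrete symmetry,
which may forbid unwanted couplings or stabilize a dark matter candidate \cite{ZpDM}.
The symmetry cannot be chosen at will. A renormalizable potential has only quadratic and quartic terms,
and if too few of them are invariant under the imposed group, the potential acquires further symmetries, often continuous ones.
A group which is the entire symmetry group of some potential is called {\em realizable}.
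The basic classification problem is to find the realizable groups for a given number $N$ of doublets.
This paper deals with finite abelian groups of unitary transformations.

\subsection{The order bound and the conjecture}

The general theory is due to Ivanov, Keus and Vdovin \cite{IKV}.
They proved that a finite realizable group $G$ of phase rotations satisfies
\begin{equation}
|G|\le 2^{N-1}\,, \label{oldbound}
\end{equation}
and they realized all cyclic groups within this bound, together with many of their products.
They conjectured that the order is the only constraint:
\begin{center}
(C$_N$)\quad every abelian group of order at most $2^{N-1}$ is realizable in the NHDM.
\end{center}
As an undecided example they pointed to $\Z_5\times\Z_5$ with six doublets.
They also observed that $PSU(N)$ has abelian subgroups which are not groups of phase rotations in any basis.
Their proof of (\ref{oldbound}) does not cover these subgroups.

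The abelian groups of \cite{IKV} served as the input for the classification of finite symmetries
of the 3HDM \cite{IV} and for its partial extension to the 4HDM \cite{SI,SIK}.
The underlying Smith normal form method, which appeared independently in \cite{PRS},
was applied to Yukawa couplings in \cite{IN,Nishi}.
The bound (\ref{oldbound}) is still the general criterion in use, see e.g.\ \cite{VK}.
To our knowledge, the conjecture has remained open.

Closely related mathematics exists in additive combinatorics.
The determinant estimate behind (\ref{oldbound}) is a case of an inequality of Schinzel \cite{Schinzel},
and Lev \cite{Lev} determined how small a subset of an abelian group must be
to guarantee that it behaves additively like a set of integers.
We borrow from this area the language of Freiman homomorphisms \cite{TV,CG}.

\subsection{Beyond the order bound}

We settle (C$_N$) for every $N$: it holds if and only if $N\le5$ (Theorem~\ref{th-conj}).
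For $N=6$ the missing groups are precisely $\Z_5\times\Z_5$, $\Z_3\times\Z_9$ and $\Z_3^3$.
For large $N$ the conjecture fails by an exponential factor, because the order is not the only obstruction.
The $p$-rank of a realizable group is at most $(N-1)/2$ for every odd prime $p$,
and a realizable group of odd order and exponent $e$ obeys
$$
|G|\le 2^{N-1}\,(1+e^{-2})^{-(N-1)/2}
$$
(Theorems~\ref{th-rank} and~\ref{th-odd}).

We then ask what survives of the conjecture. Every abelian group of order less than $5^{N/3}$ is realizable.
For groups with no direct factor $\Z_5$ the threshold is $3^{N/2}$, and this is exact for every even $N$ (Theorem~\ref{th-threshold}).
Moreover, almost all abelian groups of order at most $2^{N-1}$ are realizable (Theorem~\ref{th-almost}).
None of these statements assumes that the group acts by phase rotations:
we show that dropping this assumption adds only two groups, $\Z_2^2$ for $N=2$ and $\Z_2^4$ for $N=4$ (Theorem~\ref{th-all}).

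The paper is organized as follows.
Section~\ref{sec-scalar} translates realizability into a question about lattices,
and Section~\ref{sec-tools} develops the obstructions and the construction that we use.
Section~\ref{sec-examples} applies them to six and seven doublets, and Section~\ref{sec-general} to arbitrary $N$.
We conclude in Section~\ref{sec-concl}.
The Appendices treat the abelian groups outside the maximal torus and a rank bound for primes $p\ge5$.

\section{Scalar sector of the NHDM}\label{sec-scalar}

\subsection{The potential and its charge lattice}

The potential of $N$ doublets $\phi_a$ has the form
$$
V=Y_{ab}(\phi_a^\dagger\phi_b)+Z_{abcd}(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d)\,.
$$
Unitary transformations of the doublets, taken up to the overall phase, form the group $PSU(N)$.
The phase rotations form its maximal torus $T$, whose character group is the lattice
$$
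\Lambda_N=\Big\{v\in\Z^N:\ \sum_a v_a=0\Big\}\,,\qquad \mathrm{rank}\,\Lambda_N=n:=N-1\,.
$$
Every monomial of $V$ transforms under $T$ with a charge of the form
\begin{equation}
e_a+e_b-e_c-e_d\,, \label{adm}
\end{equation}
where $e_a$ are the unit vectors and the indices may coincide. We call such vectors {\em admissible}.
Each of them is the charge of a quartic monomial, namely $(\phi_c^\dagger\phi_a)(\phi_d^\dagger\phi_b)$.
Let $L$ be the lattice generated by the charges which occur in $V$.
The phase rotations preserving $V$ form the dual group of $\Lambda_N/L$.
If this quotient is finite, it is isomorphic to its dual.

\subsection{Realizable symmetry groups}

As in \cite{IKV}, a subgroup of $PSU(N)$ is realizable if it is the group of {\em all} unitary symmetries of some potential.
An abstract group is realizable in the NHDM if it is isomorphic to such a subgroup.

For a finite abelian group $G$, let $\nu(G)$ be the least $n$ such that $G\simeq\Lambda_{n+1}/L$
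for a lattice $L$ generated by admissible vectors.
Such a presentation then exists for all larger $n$, since we may add a doublet together with the generator $e_{N+1}-e_1$.
The next lemma restates the method of \cite{IKV}.

\begin{lemma}\label{lem-dict}
A finite abelian group $G$ is isomorphic to a realizable subgroup of $T$ if and only if $\nu(G)\le N-1$.
\end{lemma}

\begin{proof}
Necessity was explained above. Conversely, let $G\simeq\Lambda_N/L$.
Choose admissible generators $\rho$ of $L$, non-zero and distinct up to sign, and a quartic monomial $Q_\rho$ of each charge. Put
$$
V=-\sum_a m_a^2(\phi_a^\dagger\phi_a)+\lambda\Big(\sum_a\phi_a^\dagger\phi_a\Big)^2+\sum_\rho\,(Q_\rho+Q_\rho^\dagger)
$$
with distinct $m_a^2$; for large $\lambda$ this is bounded from below.
A unitary symmetry preserves the quadratic part and therefore lies in $T$.
So the symmetry group is dual to $\Lambda_N/L$.
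\end{proof}

The number $\nu(G)$ also controls the abelian groups which lie in no maximal torus.
We prove the following in Appendix~\ref{app-PSU}.

\begin{theorem}\label{th-all}
A finite abelian group $G$ is realizable in the NHDM if and only if either $\nu(G)\le N-1$,
or $N\in\{2,4\}$ and $G\simeq\Z_2^N$.
In particular, apart from these two groups, the bound (\ref{oldbound}) holds for every finite realizable abelian subgroup of $PSU(N)$.
\end{theorem}

The exception at $N=2$ is familiar from the 2HDM.
For $N=4$, Ref.~\cite{SIK} gives $\Z_4\times\Z_4$, $\Z_4\times\Z_2^2$ and $\Z_2^4$ as a provisional list of additional abelian groups.
By Theorem~\ref{th-all}, only the last one can be the full group of unitary symmetries.
The theorem makes no claim about abelian subgroups of non-abelian symmetry groups.

\section{Finding obstructions and realizations}\label{sec-tools}

Throughout this Section, $G=\Lambda_N/L$ is finite and $L$ is generated by admissible vectors.
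The $p$-rank of $G$ is the dimension of $G/pG$ over the field $\F_p$.

\subsection{Determinants}

Call a vector $e_a-e_b$ a {\em root}, allowing $a=b$, and view it as an edge of a graph on the $N$ doublets.
Any $n$ roots either contain a cycle, and are then linearly dependent, or form a spanning tree, and are then a basis of $\Lambda_N$.
Their determinant in a basis of $\Lambda_N$ is therefore $0$ or $\pm1$. This standard fact is used in a similar way in \cite{IN}.
An admissible vector is a sum of two roots, so by multilinearity
\begin{equation}
|\det|\le2^j\quad\mbox{for $j$ admissible vectors and $n-j$ roots.} \label{mixed}
\end{equation}

Pick $n$ linearly independent admissible generators $\rho_1,\dots,\rho_n$ of $L$.
They generate a sublattice of $L$, so $|G|\le|\det(\rho_1,\dots,\rho_n)|$, and (\ref{mixed}) gives (\ref{oldbound}).
If $G$ has $p$-rank $k$, their linear dependencies modulo $p$ form a space of dimension at least $k$.
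A short dependency improves the bound.

\begin{lemma}\label{lem-short}
If some $j$ of the vectors $\rho_i$ are linearly dependent modulo $p$, then
$|G|\le 2^{n-j}\,p\,\lfloor 2^j/p\rfloor$.
\end{lemma}

\begin{proof}
Split each of the other $n-j$ vectors into two roots. The determinant becomes a sum of $2^{n-j}$ determinants.
Each of them is divisible by $p$ and is at most $2^j$ in absolute value by (\ref{mixed}).
\end{proof}

\subsection{Doublets as points}

Assign to the doublet $\phi_a$ the class $x_a\in G$ of $e_a-e_1$.
A generator (\ref{adm}) of $L$ then gives the equality $x_a+x_b=x_c+x_d$,
so the terms of the potential become parallelograms and three-term progressions in $G$.

A finite subset $S$ of an abelian group will be called {\em rigid} if the only functions $f:S\to\Q$ satisfying
\begin{equation}
f(a)+f(b)=f(c)+f(d)\quad\mbox{whenever}\quad a+b=c+d \label{freiman}
\end{equation}
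are the constants. In the terminology of \cite{CG}, $S$ has Freiman dimension zero.
We say that $S$ {\em spans} a group if the differences of its elements generate that group.

\begin{lemma}\label{lem-rigid}
\begin{enumerate}
\item[(a)] The set $\{x_1,\dots,x_N\}$ is rigid and spans $G$.
\item[(b)] The image of a rigid set under a group homomorphism is rigid.
\item[(c)] A group spanned by a rigid set $S$ has order at most $2^{|S|-1}$.
\item[(d)] Let $p$ be odd and let $S\subset\F_p^k$ be rigid, with $|S|\ge2$.
Then there is $u\ne0$ such that the image of $S$ in $\F_p^k/\langle u\rangle$ has at most $|S|-2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f$ satisfies (\ref{freiman}), the functional $v\mapsto\sum_a v_af(x_a)$ vanishes on $L$.
Since $L$ has finite index, it vanishes on $\Lambda_N$, and $f$ is constant. Spanning is clear.

(b) A non-constant solution of (\ref{freiman}) on the image would pull back to one on $S$.

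(c) The equalities $a+b=c+d$ in $S$ define admissible vectors in $\Lambda_{|S|}$.
By rigidity they generate a lattice $L'$ of finite index, and this index is at most $2^{|S|-1}$ by (\ref{mixed}).
The group spanned by $S$ is a quotient of $\Lambda_{|S|}/L'$.

(d) By rigidity there is an equality $a+b=c+d$ in $S$ with neither $a$ nor $b$ in $\{c,d\}$. Put $u=a-c=d-b$.
The quotient identifies $a$ with $c$ and $b$ with $d$.
The pairs $\{a,c\}$ and $\{b,d\}$ are different, since otherwise $a=b$, $c=d$ and $2u=0$.
Two different identifications reduce the number of points by two.
\end{proof}

\subsection{Doubling chains}

Cyclic groups were realized in \cite{IKV} by a chain of doublets which encodes a binary expansion.
We let several such chains refer to one another.

\begin{lemma}\label{lem-chain}
Let $x_1,\dots,x_r$ be a basis of $\Z^r$, and let
$$
w_i=2^{s_i}x_i-\sum_{j=0}^{s_i-1}2^j\,y_{ij}\,,\qquad s_i\ge1\,,\quad y_{ij}\in\{0,x_1,\dots,x_r\}\,.
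$$
If the group $\Z^r/\langle w_1,\dots,w_r\rangle$ is finite, then its $\nu$ is at most $s_1+\dots+s_r$.
\end{lemma}

\begin{proof}
Take a reference doublet $o$ and doublets labeled $(i,j)$ with $0\le j<s_i$.
The vectors $z_{i,j}=e_{(i,j)}-e_o$ are a basis of the charge lattice.
Identify $x_i$ with $z_{i,0}$, and set $z_{i,s_i}=0$. The vectors
$$
2z_{i,j}-z_{i,j+1}-y_{i,s_i-1-j}\,,\qquad 0\le j<s_i\,,
$$
are admissible. For each $i$, the first $s_i-1$ of them eliminate $z_{i,1},\dots,z_{i,s_i-1}$, and the last one then becomes $w_i$.
\end{proof}

Take $s_i=\lceil\log_2q_i\rceil$, and let $y_{ij}$ be $x_i$ or $0$ according to the binary digits of $2^{s_i}-q_i$.
This recovers the product construction of \cite{IKV}:
\begin{equation}
\nu(\Z_{q_1}\times\dots\times\Z_{q_r})\le\sum_i\lceil\log_2q_i\rceil\,. \label{product}
\end{equation}

\begin{corollary}\label{cor-upper}
Every finite abelian group satisfies $\nu(G)\le3\log_5|G|$.
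If $G$ has no direct factor $\Z_5$, then $\nu(G)\le2\log_3|G|$.
\end{corollary}

\begin{proof}
Let $q\ge2$ and $s=\lceil\log_2q\rceil$. We have $q^2\ge3^s$ unless $q=5$:
this is checked directly for $s\le4$, and for $s\ge5$ it follows from $q^2>4^{s-1}\ge3^s$.
Hence $s\le2\log_3q\le3\log_5q$ for $q\ne5$, while $s=3\log_5q$ for $q=5$.
Now apply (\ref{product}) to a decomposition of $G$ into cyclic factors.
\end{proof}

\section{Examples of 6HDM and 7HDM}\label{sec-examples}

\subsection{The full list for up to six doublets}

\begin{proposition}\label{prop-six}
For $N\le5$, every abelian group of order at most $2^{N-1}$ is realizable.
The finite abelian groups realizable in the 6HDM are those of order at most $32$, except for
\begin{equation}
\Z_5\times\Z_5\,,\qquad\Z_3\times\Z_9\,,\qquad\Z_3\times\Z_3\times\Z_3\,. \label{three}
\end{equation}
\end{proposition}

\begin{proof}
If the odd part of $G$ is cyclic or equal to $\Z_3\times\Z_3$, then (\ref{product}) gives $\nu(G)\le\lceil\log_2|G|\rceil$.
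This covers all groups of order at most $32$ other than (\ref{three}).
By Theorem~\ref{th-all}, it remains to show that these three groups have $\nu>5$.

{\em The groups of order $27$.}
Suppose that $n=5$. The dependencies modulo $3$ among $\rho_1,\dots,\rho_5$ contain a two-dimensional space.
Each coordinate is non-zero on at most $6$ of its $8$ non-zero vectors,
so some dependency involves at most $\lfloor5\cdot6/8\rfloor=3$ of the $\rho_i$.
Lemma~\ref{lem-short} with $j=3$ gives $|G|\le24$, a contradiction.

{\em The group $\Z_5\times\Z_5$.}
Suppose that a rigid set $S$ of at most six points spans the plane $\F_5^2$.
By Lemma~\ref{lem-rigid}(b,c), its projection along each of the six directions has at least four points.
By Lemma~\ref{lem-rigid}(d), $|S|=6$.
Thus each direction identifies either one collinear triple and nothing else, or at most two disjoint pairs lying on different lines.

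A non-trivial equality $a+b=c+d$ in $S$ is therefore of one of two kinds.
It may be a three-term progression, which uses one direction and three pairs of points.
Or it may be a non-degenerate parallelogram, whose sides use two directions and four pairs.
No direction is used twice. Indeed, a triple is a progression in at most one way because $p\ne3$,
and two parallel sides determine the equality.
If there are $\ell$ progressions and $q$ parallelograms, we obtain
$$
\ell+2q\le6\,,\qquad 3\ell+4q\le15\,,\qquad \ell+q\ge5\,,
$$
where the last inequality comes from rigidity. The only solution is $\ell=5$, $q=0$.
Then every pair of points lies in exactly one triple, and the triples through a given point
divide the other five points into pairs. This is impossible.
\end{proof}

\subsection{Two groups in the 7HDM}\label{sec-seven}

The group $\Z_3\times\Z_{21}$, of order $63<2^6$, is not realizable in the 7HDM.
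With $n=6$, the averaging used above gives a dependency modulo $3$ among at most $\lfloor6\cdot6/8\rfloor=4$ of the $\rho_i$.
Lemma~\ref{lem-short} with $j=4$ then gives $|G|\le60$.

On the other hand, (\ref{product}) is not always optimal.
It needs eight doublets for $\Z_5\times\Z_{10}$, but seven doublets $\phi_0,\dots,\phi_6$ suffice. Take the terms
$$
(\phi_0^\dagger\phi_i)(\phi_{i+3}^\dagger\phi_i)+(\phi_j^\dagger\phi_{i+3})(\phi_l^\dagger\phi_{i+3})+h.c.\,,
\qquad (i,j,l)=(1,2,3),\ (2,3,1),\ (3,1,2)\,.
$$
With $x_0=0$ they impose $x_{i+3}=2x_i$ and $4x_i=x_j+x_l$.
The matrix of the last three relations has $4$ on the diagonal and $-1$ elsewhere, and its Smith normal form is $\mathrm{diag}(1,5,10)$.

\section{Abelian symmetries in general NHDM}\label{sec-general}

\subsection{Upper bound on the rank}

\begin{theorem}\label{th-rank}
Let $p$ be an odd prime. A finite abelian group realizable in the NHDM has $p$-rank at most $(N-1)/2$.
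The bound is exact: $\Z_3^k$ is realizable if and only if $N\ge2k+1$.
\end{theorem}

\begin{proof}
A rigid set spanning $\F_p^k$ has at least $2k+1$ points.
This is trivial for $k=0$, and the induction step is given by Lemma~\ref{lem-rigid}(b,d).
Now let $G$ be realizable, with $p$-rank $k\ge1$. By Theorem~\ref{th-all}, $\nu(G)\le N-1$.
By Lemma~\ref{lem-rigid}(a,b), the images of the $N$ points $x_a$ form a rigid set spanning $G/pG\simeq\F_p^k$.
Hence $N\ge2k+1$. Finally, $\nu(\Z_3^k)\le2k$ by (\ref{product}).
\end{proof}

We can now decide the conjecture.

\begin{theorem}\label{th-conj}
The statement {\em (C$_N$)} holds if and only if $N\le5$.
\end{theorem}

\begin{proof}
The cases $N\le7$ were treated in Section~\ref{sec-examples}.
For $N\ge8$, the group $\Z_3^{\lceil N/2\rceil}$ is not realizable by Theorem~\ref{th-rank}.
Its order is at most $2^{N-1}$: this holds for $N=8$ and $N=9$, and it persists when $N$ increases by two.
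\end{proof}

All these counterexamples have odd order, so they cannot contain antiunitary elements.
Allowing generalized $CP$ transformations therefore does not rescue the conjecture.

\subsection{Upper bound on the order of groups of odd order}

The failure is not confined to the primes $3$ and $5$.
The next theorem refines (\ref{oldbound}), which amounts to keeping only the term $j=0$ in the sum below.

\begin{theorem}\label{th-odd}
Let $G=\Z_{d_1}\times\dots\times\Z_{d_k}$, with $d_1|d_2|\cdots|d_k$, be of odd order and realizable in the NHDM.
Put $D_j=d_1\cdots d_{k-j}$ for $j<k$ and $D_j=1$ for $j\ge k$. Then, with $n=N-1$,
\begin{equation}
\sum_{j=0}^n\binom nj D_j^2\le4^n\,. \label{parseval}
\end{equation}
In particular, $|G|\le2^n(1+e^{-2})^{-n/2}$, where $e=d_k$ is the exponent of $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th-all} we may write $G=\Lambda_N/L$.
Since the index of $L$ is odd, its admissible generators span $\Lambda_N/2\Lambda_N$.
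So we can choose $n$ of them, $\rho_i=\alpha_i+\beta_i$ with $\alpha_i,\beta_i$ roots, whose determinant is odd.
For signs $\sigma\in\{\pm1\}^n$, let $F(\sigma)$ be the determinant with rows $\rho_i+\sigma_i(\alpha_i-\beta_i)$.
Each row is twice a root, so $|F(\sigma)|\le2^n$. By multilinearity,
$$
F(\sigma)=\sum_{I\subset\{1,\dots,n\}}F_I\prod_{i\in I}\sigma_i\,,
$$
where $F_I$ is the determinant with rows $\alpha_i-\beta_i$ for $i\in I$ and $\rho_i$ for $i\notin I$.
Averaging $F(\sigma)^2$ over the signs gives $\sum_IF_I^2\le4^n$.

Since $\alpha_i-\beta_i\equiv\rho_i$ modulo $2$, every $F_I$ is odd, and hence non-zero.
Next, choose a basis of $\Lambda_N$ in which $L=\delta_1\Z\oplus\dots\oplus\delta_n\Z$ with $\delta_1|\cdots|\delta_n$.
The non-trivial $\delta_i$ are the invariant factors of $G$.
If $|I|=j$, then $n-j$ rows of $F_I$ lie in $L$, and every maximal minor of these rows is divisible by $\delta_1\cdots\delta_{n-j}=D_j$.
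By Laplace expansion, $D_j$ divides $F_I$. Thus $|F_I|\ge D_j$, which proves (\ref{parseval}).
The last assertion follows from $D_j\ge|G|/e^j$ and the binomial theorem.
\end{proof}

Consequently, for {\em every} odd $q\ge3$ and all large $k$, the group $\Z_q^k$ contradicts (C$_N$) at $N=\lceil k\log_2q\rceil+1$.
Indeed, its order exceeds $2^{n-1}$, while $(1+q^{-2})^{n/2}\ge2$ for large $n$.

\subsection{The smallest non-realizable group}

Let $\mu(N)$ be the smallest order of an abelian group which is not realizable in the NHDM.
The conjecture predicted $\mu(N)=2^{N-1}+1$.

\begin{theorem}\label{th-threshold}
For every $N$,
$$
5^{N/3}\le\mu(N)\le3^{\lceil N/2\rceil}\,.
$$
Among groups with no direct factor $\Z_5$, every group of order less than $3^{N/2}$ is realizable,
and for even $N$ there is a non-realizable group of order exactly $3^{N/2}$.
\end{theorem}

\begin{proof}
In both cases Corollary~\ref{cor-upper} gives $\nu(G)<N$ below the stated threshold, so $G$ is realizable.
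The group $\Z_3^{\lceil N/2\rceil}$ is not realizable by Theorem~\ref{th-rank}.
\end{proof}

The growth rate of $\mu(N)$ is thus confined between $5^{1/3}\approx1.710$ and $3^{1/2}\approx1.732$.
We have not been able to close this gap, which is due entirely to the factors $\Z_5$. We expect the following.

\begin{conjecture}\label{conj-five}
$\nu(\Z_5^k)=3k$ for all $k$. Consequently, $\mu(N)=5^{N/3}$ whenever $3$ divides $N$.
\end{conjecture}

This is true for $k\le2$, by (\ref{oldbound}) and Proposition~\ref{prop-six}.
In Appendix~\ref{app-five} we prove the following partial result for all $k$.

\begin{proposition}\label{prop-five}
Let $p\ge5$ be prime, and let $\Lambda_N/L$ be finite, of $p$-rank $k$.
If $L$ is generated by admissible vectors of which at most $t$ have four non-zero entries, then $N-1\ge3k-t$.
\end{proposition}

The construction of Lemma~\ref{lem-chain} has $t=0$.
So if every term of the potential involves at most three different doublets, the group of phase rotations $\Z_5^k$
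needs exactly $3k+1$ doublets, and the threshold $5^{N/3}$ is exact for $N$ divisible by $3$.

\subsection{Almost all groups are realizable}

The number of exceptions to (C$_N$) grows exponentially, since $\Z_3^{\lceil N/2\rceil}\times\Z_m$ is not realizable for any $m$.
They nevertheless form a vanishing fraction.

\begin{theorem}\label{th-almost}
Among the isomorphism classes of abelian groups of order at most $2^{N-1}$,
the proportion realizable in the NHDM tends to $1$ as $N\to\infty$.
\end{theorem}

The idea is to insert the small cyclic factors of a group into one long doubling chain,
where each of them wastes only a small fraction of a doublet.

\begin{lemma}\label{lem-absorb}
Fix a non-trivial finite abelian group $H$ and $0<\varepsilon<1/2$.
As $n\to\infty$, the number of positive integers $M$ with $|H|M\le(1-2\varepsilon)2^n$ and $\nu(H\times\Z_M)>n$ is $o(2^n)$.
\end{lemma}

\begin{proof}
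Write $H=\Z_{q_1}\times\dots\times\Z_{q_r}$, and choose $\ell$ with $2^\ell>q_i$ for all $i$. For $s\ge2\ell$ put
$$
u_i=2^\ell\lfloor2^{s-\ell}/q_i\rfloor\,,\qquad a_i=2^s-q_iu_i\,,\qquad U=\prod_iu_i\,,\qquad K=|H|\,U\,.
$$
Each $a_i$ is a multiple of $2^\ell$ with $0\le a_i<2^{2\ell}$.
Hence we can fix $s$ so large that $K=\prod_i(2^s-a_i)\ge(1-\varepsilon)2^{rs}$.
In $\Z^{r+1}$, with basis $x_0,\dots,x_r$, consider the vectors
\begin{equation}
q_i(u_ix_{i-1}-x_i)=2^sx_{i-1}-a_ix_{i-1}-q_ix_i\,,\qquad i=1,\dots,r\,. \label{rows1}
\end{equation}
They have the form required in Lemma~\ref{lem-chain}, because the binary digits of $a_i$ and $q_i$ occupy disjoint positions below $s$.

Call $M$ {\em good} if $K$ divides $\lceil M/2^w\rceil$ for some integer $0\le w\le n/2$. For such $M$ we can write
$$
2^w\lceil M/2^w\rceil=M+B=CU\,,\qquad 0\le B<2^w\,,
$$
where $C$ is a positive multiple of $2^w|H|$.
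If $|H|M\le(1-2\varepsilon)2^n$ and $n$ is so large that $|H|2^{n/2}\le\varepsilon2^n$, then
$$
C=\frac{|H|(M+B)}{K}\le2^{s'}\,,\qquad s':=n-rs\,.
$$
In particular, $s'>w$. The vector
\begin{equation}
Cx_r-Bx_0=2^{s'}x_r-(2^{s'}-C)x_r-Bx_0 \label{rows2}
\end{equation}
also has the required form, since $2^{s'}-C$ is a multiple of $2^w$ and $B<2^w$.

Pass to the basis consisting of $x_0$ and $\tau_i=x_i-u_ix_{i-1}$. The vectors (\ref{rows1}) become $-q_i\tau_i$.
The vector $x_r$ equals $Ux_0$ plus an integer combination of the $\tau_i$, and every $q_i$ divides $C$.
So, modulo (\ref{rows1}), the vector (\ref{rows2}) equals $(CU-B)x_0=Mx_0$.
The quotient is therefore $H\times\Z_M$, and Lemma~\ref{lem-chain} gives $\nu(H\times\Z_M)\le rs+s'=n$.

It remains to count the $M\le2^n$ which are not good. Fix $b$ with $2^b\ge K$, and put $g=\lfloor n/(2b)\rfloor$.
We have $\lceil M/2^w\rceil=\lfloor(M-1)/2^w\rfloor+1$. Choose the $n$ binary digits of $M-1$ from the top down.
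For each $w=(g-1)b,\dots,b,0$, whatever the higher digits are, the $2^b$ choices of the digits in positions $w,\dots,w+b-1$
give $2^b$ consecutive values of $\lceil M/2^w\rceil$. At least one of these is divisible by $K$.
Hence at most $2^n(1-2^{-b})^g=o(2^n)$ values of $M$ are not good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-almost}]
Every finite abelian group is uniquely of the form $H\times\Z_M$ with $M$ divisible by the exponent $e(H)$.
Let $E_H(n)$ count the groups with a given $H$ which have order at most $2^n$ and $\nu>n$.
For trivial $H$ this number is zero by (\ref{product}).
Otherwise Lemma~\ref{lem-absorb} gives $E_H(n)\le2\varepsilon2^n+1+o(2^n)$ for every $\varepsilon$, so $E_H(n)/2^n\to0$.

Moreover, $E_H(n)/2^n\le1/(|H|e(H))$, and this bound is summable over $H$.
Indeed, let $h_1,h_2,\dots$ be the invariant factors of $H$ in decreasing order, continued by $1$'s.
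The integers $m_j=h_j/h_{j+1}$ determine $H$, and $|H|e(H)=\prod_jm_j^{j+1}$. Thus the sum equals $\prod_{j\ge2}\zeta(j)<\infty$.
By dominated convergence, $\sum_HE_H(n)=o(2^n)$.
The total number of groups is at least $2^n$, the number of cyclic ones.
\end{proof}

\section{Conclusions}\label{sec-concl}

The order of a finite abelian group decides whether it is realizable by phase rotations for up to five doublets, and for no larger number.
From six doublets on, the structure of the group matters as well.
Each unit of rank at an odd prime costs at least two doublets,
and groups of odd order and bounded exponent stay exponentially far below $2^{N-1}$.
The conjecture of \cite{IKV} remains valid for almost all groups, and for all groups of order less than $5^{N/3}$.
Abelian groups outside the maximal torus contribute only two new isomorphism types, and the list for the 6HDM is now complete.

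Two problems remain open. We do not have a formula for $\nu(G)$ valid for all groups,
and the example of $\Z_5\times\Z_{10}$ shows that optimizing (\ref{product}) does not provide one.
The exact growth rate of $\mu(N)$ would follow from Conjecture~\ref{conj-five}.
By Proposition~\ref{prop-five}, any counterexample to it must use couplings of four different doublets.

\appendix

\section{Abelian groups outside the maximal torus}\label{app-PSU}

Here we prove Theorem~\ref{th-all}. We use the finite Stone--von Neumann theorem, see e.g.\ \cite[\S1]{Mumford}, in the following form.
A finite abelian group with a non-degenerate alternating bicharacter $\beta$ is isomorphic to $Y\times\widehat Y$,
where $\widehat Y$ is the dual of an abelian group $Y$.
A projective unitary representation with commutator $\beta$ has dimension divisible by $|Y|$.
If the dimension equals $|Y|$, then up to phases and a unitary change of basis the representation is
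\begin{equation}
U_{(y,\chi)}\,|z\rangle=\chi(z)\,|z+y\rangle\,,\qquad y,z\in Y\,,\quad\chi\in\widehat Y\,, \label{weyl}
\end{equation}
and these matrices form a basis of the full matrix algebra.

\subsection{Necessity}

Let a finite abelian group $A\subset PSU(N)$ be the full group of unitary symmetries of $V$.
Choose unitary representatives $U_g$ of its elements. Then $U_gU_h=\beta(g,h)U_hU_g$ with an alternating bicharacter $\beta$.
Let $R$ be the radical of $\beta$, and write $|A/R|=\delta^2$.

Decompose $\mathbb{C}^N=E_1\oplus\dots\oplus E_m$ into the joint eigenspaces of the $U_g$ with $g\in R$.
Each $E_i$ is invariant under all the $U_g$, and it carries a projective representation of $A/R$ with non-degenerate commutator.
Its dimension is therefore divisible by $\delta$. Hence $N=j\delta$ with an integer $j\ge m$.

Let $T_m\subset PSU(N)$ be the torus of phase rotations of the spaces $E_i$. It contains $R$.
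Conversely, an element of $T_m$ which preserves $V$ lies in $A$ and commutes with every $U_g$, so it lies in $R$.
Thus $R$ is exactly the symmetry group of $V$ inside $T_m$.
In a basis adapted to the $E_i$, every monomial has an admissible charge in $\Lambda_m$. We conclude that
$$
\nu(R)\le m-1\,,\qquad |A|=\delta^2|R|\le\delta^2\,2^{j-1}\,.
$$
There are three cases.

If $\delta=1$, then $A=R$ and $\nu(A)\le N-1$.

If $\delta\ge2$ and $j\ge2$, then $\delta^22^{j-1}<5^{j\delta/3}$.
For $\delta=j=2$ this reads $8^3<5^4$. Increasing $\delta$ or $j$ by one multiplies the left side by at most $9/4$
and the right side by at least $5^{2/3}>9/4$.
So $|A|<5^{N/3}$, and Corollary~\ref{cor-upper} gives $\nu(A)\le N-1$.

If $\delta\ge2$ and $j=1$, then $R$ is trivial and we may take the matrices (\ref{weyl}).
We generalize the argument given in \cite{IKV} for $\Z_3\times\Z_3$.
The quantities $r_g=\phi_a^\dagger(U_g)_{ab}\phi_b$ span all the bilinears,
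and $A$ acts on $r_g$ through the character $\beta(g,\cdot)$.
Averaging over $A$ shows that $V$ is a linear combination of $r_0$ and of the products $r_gr_{-g}$.
The unitary map $P:|z\rangle\mapsto|{-z}\rangle$ satisfies $PU_gP^{-1}=U_{-g}$, so it preserves $V$.
Hence $P$ belongs to the abelian group $A$, and $g=-g$ for all $g\in A$.
Therefore $N=2^s$ and $A\simeq\Z_2^{2s}$.
For $s\ge3$ we have $\nu(A)\le2s\le N-1$ by (\ref{product}). The values $s=1,2$ give the two exceptions.

\subsection{Sufficiency}

Groups with $\nu(G)\le N-1$ are realizable by Lemma~\ref{lem-dict}.
For $N=2^s$, let $U_g$, $g\in\Z_2^{2s}$, be the hermitian tensor products of $s$ Pauli or unit matrices. Take
$$
V=-m^2r_0+\lambda r_0^2+\sum_{g\ne0}\lambda_gr_g^2
$$
with distinct real $\lambda_g$. Every $U_g$ is a symmetry.

The $r_g$ satisfy no homogeneous quadratic relation.
They are linear coordinates of the hermitian matrix $vv^\dagger+ww^\dagger$,
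where $v,w\in\mathbb{C}^N$ collect the upper and lower components of the doublets.
If a quadratic form vanishes on all such matrices, then its polar form vanishes on all pairs $(vv^\dagger,ww^\dagger)$,
and the matrices $vv^\dagger$ span the hermitian matrices.

A unitary symmetry $W$ fixes $r_0$ and acts orthogonally on the other $r_g$.
By the previous paragraph it preserves the quadratic form $\sum\lambda_gr_g^2$, whose eigenvalues are distinct.
So $W^\dagger U_gW=\pm U_g$ for all $g$.
These signs form a character, which equals $\beta(\cdot,h)$ for some $h$.
Then $WU_h^{-1}$ commutes with all the $U_g$ and is a scalar.
The symmetry group is thus exactly $\Z_2^{2s}$, and the cases $s=1,2$ complete the proof.

\section{The rank bound for $p\ge5$}\label{app-five}

Here we prove Proposition~\ref{prop-five}. Let $p\ge5$, and let $S\subset\F_p^k$ be a set of distinct points.
By a {\em progression} we mean a vector $2e_a-e_b-e_c\in\Z^S$, where $a,b,c\in S$ are distinct and $2a=b+c$.
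Since $p\ne3$, different progressions are supported on different triples.
For a set $\mathcal R$ of progressions, let $\mathrm{rk}(\mathcal R)$ be its rank over $\F_p$.
Its triples form a hypergraph on $S$. Let $h(\mathcal R)$ be $|S|$ minus the number of connected components, isolated points included.

\begin{lemma}\label{lem-prog}
If $\mathcal R$ is linearly independent over $\Q$, then $3\,\mathrm{rk}(\mathcal R)\ge|\mathcal R|+h(\mathcal R)$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal R|$, the empty set being trivial.
The vectors of $\mathcal R$ are independent and have zero sum of entries, so their triples cover at least $|\mathcal R|+1$ points.
Hence some point $x$ lies in exactly one or two triples. Let $\mathcal R'$ be obtained by removing these progressions.
The rank drops by at least one, since $\mathcal R'$ does not involve $x$.

If one progression is removed, then $h$ drops by at most two, and the inequality follows from that for $\mathcal R'$.

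Suppose that two progressions $\rho_1,\rho_2$ are removed.
Then $h$ drops by the number $j\le4$ of components of $\mathcal R'$ which contain their points other than $x$.
If the rank drops by two, we are done because $6\ge2+j$. Otherwise it suffices to show that $j=1$.

In this case some non-trivial combination $\rho=\lambda_1\rho_1+\lambda_2\rho_2$ lies in the $\F_p$-span of $\mathcal R'$.
Its entry at $x$ vanishes, so both $\lambda_i$ are non-zero. Also $\rho\ne0$, because the two triples differ.
The restriction of $\rho$ to any component of $\mathcal R'$ is again in the span of $\mathcal R'$.
It is therefore an affine dependency among distinct points of $\F_p^k$, and it is either zero or has at least three non-zero entries.
As $\rho$ has at most four non-zero entries, its support lies in one component and has at least three points.
If the two triples meet only in $x$, this support consists of all four remaining points.
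If they share a second point, there are only three remaining points, and again the support contains them all. So $j=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-five}]
Project the points $x_a$ to $G/pG\simeq\F_p^k$, where $G=\Lambda_N/L$.
For each generator (\ref{adm}) with four non-zero entries, adjoin the midpoint $(x_a+x_b)/2=(x_c+x_d)/2$.
The resulting set $S$ spans $\F_p^k$ and has at most $N+t$ points.

Let $f:S\to\Q$ be annihilated by all progressions in $S$. Then the values $f(x_a)$ are annihilated by every generator of $L$.
For the generators $e_a-e_c$ and $2e_a-2e_c$, the two points coincide in $\F_p^k$.
A generator $\pm(2e_a-e_c-e_d)$ gives either a progression or three coinciding points.
For the remaining generators, $f(x_a)+f(x_b)$ and $f(x_c)+f(x_d)$ both equal twice the value of $f$ at the midpoint.
Since $L$ has finite index, $f$ is constant on the $x_a$, and hence on $S$.

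We can therefore choose a set $\mathcal R$ of $|S|-1$ progressions which are independent over $\Q$.
They annihilate only the constants, so their hypergraph is connected and $h(\mathcal R)=|S|-1$.
Over $\F_p$ they annihilate the $(k+1)$-dimensional space of affine functions on $S$, so $\mathrm{rk}(\mathcal R)\le|S|-1-k$.
Lemma~\ref{lem-prog} gives $3(|S|-1-k)\ge2(|S|-1)$. Thus $N+t-1\ge|S|-1\ge3k$.
\end{proof}

\end{document}
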